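\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Ric{{\rm Ric}}
\title{Pioneer's Anomaly and Arbitrary Solar Multipoles:\\
A Sharp Bound in Static General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the combined effect of all the multipole moments of a static body on
the motion of test particles, in full general relativity and without any spatial
symmetry. We prove that a combination $P$ of the acceleration and the tidal
field, equal to one in the Schwarzschild spacetime, takes its maximum on the
inner boundary of any asymptotically flat static vacuum region. If $P\le 1.05$
there, the relative deviations from the Schwarzschild field decay at least as
fast as those of a quadrupole, with explicit constants. The rate and the leading
constant are optimal, and the Erez--Rosen metric is extremal. For a static Sun
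that satisfies this one condition at its surface, the anomalous radial
acceleration beyond 20 astronomical units is less than 0.2\% of Pioneer's, for
any direction of motion at Pioneer's speed.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{sec:int}

The Doppler data of Pioneer 10 and 11, collected while the two spacecraft were
leaving the Solar system on hyperbolic orbits, showed an unmodeled sunward
acceleration $a_P=(8.74\pm1.33)\times10^{-8}\,{\rm cm/s^2}$ beyond 20
astronomical units (AU) \cite{obs}. Many explanations were proposed
(see \cite{review}). The accepted one is the recoil of the heat emitted by the
spacecraft \cite{heat}, which leaves no statistically significant residual
within a thermal error budget of about 26\% of $a_P$ \cite{tur}.

Quevedo \cite{que} asked how much of $a_P$ could be due to the shape of the Sun.
He studied equatorial motion in the Erez--Rosen metric \cite{erro} and found that
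the leading quadrupole term is far too small between 20 and 60 AU. That argument
concerns one axisymmetric solution and one term of an expansion. A general static
field has infinitely many independent moments \cite{her}, which interact
nonlinearly, and its expansion at infinity \cite{bs} does not tell us from what
distance onward the quadrupole dominates.

Some estimates for general static vacuum fields are known. Anderson \cite{and}
bounded the curvature by an unspecified constant over the square of the distance
to the boundary. This controls the total field, but not its deviation from the
Schwarzschild field. Agostiniani and Mazzieri \cite{am} derived sharp
monotonicity formulas for the normalized acceleration $W$ defined below, which
goes back to the black hole uniqueness proofs \cite{isr}. Their basic identity
implies a maximum principle for $W$, but the formulas give no rate at which $W$
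approaches its Schwarzschild value. The local theory of static extensions
\cite{ah} deals with metrics that are close to a given solution throughout the
exterior. We know of no earlier explicit pointwise decay estimate that assumes
closeness to Schwarzschild only on the boundary.

In this work we prove such an estimate. First we show that
$P=W^2+4N^2\sigma_+/(1+N^2)$ obeys a maximum principle for fields of any
strength. Here $N$ is the lapse and $\sigma_+$ measures the nonspherical tidal
field. Then we show that, if $P\le1+\epsilon$ on a surface enclosing the source,
with $\epsilon\le1/20$, the relative deviations from Schwarzschild outside a
radius $R$ are at most $1+4\epsilon$ times the tidal deviation at $R$, multiplied
by $(R/r)^2$. The precise statements are Eqs.~(\ref{maxP}) and (\ref{main}), and
the resulting bound on the anomalous acceleration is Eq.~(\ref{dabound}).

As in \cite{que}, we treat the source as static and isolated. We drop the
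assumptions of axial symmetry, of equatorial motion and of a single multipole,
and the proofs use no weak-field approximation. We work in geometric units.

\section{Gravitational field of a mass with arbitrary multipole moments}
\label{sec:field}

Consider the spacetime metric $-N^2dt^2+g$, where $g$ is a metric on a connected
three-manifold $M$ with one asymptotically flat end and a compact, nonempty inner
boundary $\partial M$. The boundary encloses the source. It need not be
connected or equipotential. We take $g$ and $N$ smooth up to $\partial M$, with
$N>0$ in the interior and $N<1$ on $\partial M$. If $D$ is the connection of $g$,
the vacuum equations are
\be
N\,\Ric=D^2N\ ,\qquad {\rm tr}\,D^2N=0\ .
\label{vac}
\ee
Asymptotic flatness means that, for some $0<\eta\le1$,
\be
g_{ij}=\delta_{ij}+O(|x|^{-\eta})\ ,\qquad
N=1-\frac{m}{|x|}+O(|x|^{-1-\eta})\ ,
\label{af}
\ee
with the corresponding decay of the first two derivatives. Since $N$ is harmonic,
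it has no interior local extrema, $N<1$ everywhere, and $m>0$.

To compare this field with Schwarzschild's without choosing coordinates, we define
\be
r=\frac{2m}{1-N^2}\ ,\qquad W=\frac{r^2|DN|}{m}\ ,\qquad
\sigma=\frac{r^3}{m}\Big[\Ric+\frac rm\big(3\,dN\otimes dN-|DN|^2g\big)\Big]\ .
\label{defs}
\ee
In the Schwarzschild spacetime $r$ is the usual radius, $W=1$ and $\sigma=0$. In
general, $W$ is the acceleration of a static observer divided by the
Schwarzschild value at the same redshift. Since $\Ric$ is the tidal tensor of
that observer, $\sigma$ is the nonspherical part of the tidal field in units of
$m/r^3$. It is, up to a factor, the static form of the Mars--Simon tensor
\cite{ms}. We denote the largest eigenvalues of $\sigma$ and $-\sigma$ by
$\sigma_+$ and $\sigma_-$. Because $\sigma$ is trace-free,
$0\le\sigma_\mp\le2\sigma_\pm$. From (\ref{af}), $W-1$ and $\sigma$ are
$O(r^{-\eta})$. Differentiating $W^2$ and using (\ref{vac}) and
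$dr=r^2N\,dN/m$, we find
\be
d(W^2)=\frac2r\,\sigma(Dr,\cdot)\ .
\label{dW}
\ee

The equations simplify after a conformal rescaling (related rescalings are used
in \cite{am,fri}). In the interior of $M$ put
\be
s=-\ln N\ ,\quad z=\cosh s\ ,\quad y=W^2\ ,\quad
\gamma=\frac{m^2}{r^4N^2}\,g\ ,\quad B=\frac{N}{r^2}\,\sigma\ .
\label{conf}
\ee
Then $\sinh s=m/(rN)$ and $y\gamma=|DN|^2g/N^2$, and spatial infinity corresponds
to $s\to0$. For the Schwarzschild field $\gamma=ds^2+\sinh^2\!s\,d\Omega^2$ is
hyperbolic space. From here to Eq.~(\ref{close}), $\nabla$, $\Delta$, and all
norms and frames refer to $\gamma$, except in the expression $|DN|$. The
eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $B$ are those of $\sigma$
multiplied by $N/\sinh^2s$.

Write $\gamma=e^{2\omega}g$, so that $\omega=2\ln(1-N^2)-\ln N+{\rm const}$. With
primes denoting $d/dN$, the conformal transformation rules and (\ref{vac}) give
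\begin{align}
\Ric_\gamma&=(1-N\omega')\,\Ric+(\omega'^2-\omega'')\,dN\otimes dN
 -(\omega'^2+\omega'')|DN|^2g\ ,\nonumber\\
\nabla^2z&=Nz'\,\Ric+(z''-2z'\omega')\,dN\otimes dN+z'\omega'|DN|^2g\ .
\end{align}
The coefficients are
\begin{gather}
1-N\omega'=2\coth s\ ,\quad \omega'^2-\omega''=\frac{6r}{m}\coth s\ ,\quad
\omega'^2+\omega''=\frac{2r}{m}\coth s+\frac{2}{N^2}\ ,\nonumber\\
Nz'=-\sinh s\ ,\quad z''-2z'\omega'=-\frac3N\ ,\quad
z'\omega'=\frac1N+\frac{z}{N^2}\ .
\end{gather}
Hence
\be
\Ric_\gamma=2zB-2y\gamma\ ,\qquad \nabla^2z=zy\gamma-(z^2-1)B\ ,\qquad
|\nabla z|^2=(z^2-1)y\ .
\label{sys}
\ee
The derivative of the last equation is
\be
dy=-2B(\nabla z,\cdot)\ .
\label{dy}
\ee

In three dimensions the curvature is determined by the Schouten tensor, which
here equals $2zB-\frac12y\gamma$. With $z_i=\nabla_iz$ and $X_i=B_{ij}z^j$, the
Ricci identity therefore reads
\be
\nabla_i\nabla_jz_k-\nabla_j\nabla_iz_k
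=2z\big(B_{ik}z_j-B_{jk}z_i+X_j\gamma_{ik}-X_i\gamma_{jk}\big)
-y\big(\gamma_{ik}z_j-\gamma_{jk}z_i\big)\ .
\ee
On the other hand, differentiating the second equation in (\ref{sys}) and using
(\ref{dy}) gives the same right-hand side, minus
$(z^2-1)(\nabla_iB_{jk}-\nabla_jB_{ik})$. Thus $B$ is a trace-free Codazzi
tensor, that is, $T_{ijk}=\nabla_iB_{jk}$ is totally symmetric and trace-free.

In an orthonormal eigenframe $e_i$ of $B$, the sectional curvatures are
$K_{ij}=2z(\lambda_i+\lambda_j)-y$. Commuting derivatives in
$\nabla^k\nabla_kB_{ij}=\nabla^k\nabla_iB_{kj}$ gives
$(\Delta B)_{ii}=\sum_{j\neq i}K_{ij}(\lambda_i-\lambda_j)$. Together with the
trace of (\ref{sys}) and the divergence of (\ref{dy}), this yields
\be
\Delta z=3zy\ ,\qquad \Delta y=2(z^2-1)|B|^2\ ,\qquad
(\Delta B)_{ii}=2z\big(3\lambda_i^2-|B|^2\big)-3y\lambda_i\ .
\label{lap}
\ee
The middle equation is equivalent to the Bochner identity of \cite{am}. For a
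function of $s$ alone we have
\be
\Delta F(s)=y\,\big(F''+2\coth s\,F'\big)\ .
\label{radial}
\ee

\section{A maximum principle for the tidal field}
\label{sec:max}

The eigenvalue $\lambda_1$ need not be smooth, so we work with smooth functions
that touch it from above. This device is taken from the tensor maximum principles
of \cite{tens}. It has been applied to Hessians of Green's functions on Einstein
manifolds in \cite{mr}, which sharpens the approach of \cite{park}.

Let $u$ be smooth near an interior point $x$, with $u\ge\lambda_1$ and equality
at $x$. Then $Z=u\gamma-B$ is nonnegative, and $Z(e_1,\cdot)=0$ at $x$. Given
real numbers $\alpha_1,\alpha_2,\alpha_3$, choose a vector field $V$ such that,
at $x$,
\be
V=e_1\ ,\quad \nabla_1V=\alpha_2e_2+\alpha_3e_3\ ,\quad
\nabla_2V=-\alpha_1e_2\ ,\quad\nabla_3V=-\alpha_1e_3\ .
\ee
The function $Z(V,V)$ has a minimum at $x$. Its gradient vanishes, so
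$u_k=T_{k11}$, and hence $T_{212}+T_{313}=-u_1$. Its Laplacian is nonnegative, so
\be
0\le\Delta u-(\Delta B)_{11}-4\sum_kT(e_k,\nabla_kV,e_1)
+2\sum_kZ(\nabla_kV,\nabla_kV)\ .
\ee
With $d_1=3\lambda_1$ and $d_j=\lambda_1-\lambda_j$ for $j=2,3$, this becomes
\be
\Delta u\ge(\Delta B)_{11}+\sum_k\big(4\alpha_ku_k-2d_k\alpha_k^2\big)\ .
\label{touch}
\ee
No assumption on the multiplicity of $\lambda_1$ was made, and the same argument
applies to $-B$.

We now introduce
\be
P=W^2+\frac{4N^2}{1+N^2}\,\sigma_+=y+a\lambda_1\ ,\qquad
a=2\Big(z-\frac1z\Big)\ .
\label{P}
\ee
This function is continuous on $M$ and tends to one at infinity. In the rest of
this section primes denote $d/dz$, and
\be
b=\frac{a'+4}{3}=2+\frac{2}{3z^2}\ ,\qquad 2<a'<4\ .
\ee
Let a smooth function $p$ touch $P$ from above at $x$. Then $u=(p-y)/a$ touches
$\lambda_1$ from above. At $x$, Eqs.~(\ref{sys}), (\ref{dy}) and (\ref{lap}) give
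\begin{align}
au_k&=p_k-(a'\lambda_1-2\lambda_k)z_k\ ,\nonumber\\
\Delta p&=2(z^2-1)|B|^2+a\Delta u+2a'\sum_kz_ku_k
+y\lambda_1\big[3za'+(z^2-1)a''\big]\ .
\end{align}
We insert (\ref{touch}) with $\alpha_1=0$ and $\alpha_j=-bz_j/a$. The terms
containing $p_k$ have coefficients $2a'z_1/a$ and $(2a'-4b)z_j/a$, so their sum
is at most $K|\nabla p|$ in absolute value, where $K=8|\nabla z|/a$. Therefore
\be
\Delta p+K|\nabla p|\ge2(z^2-1)\big(6\lambda_1^2-|B|^2\big)
+y\lambda_1\big[3za'+(z^2-1)a''-3a\big]+\frac1a\sum_kG_kz_k^2\ ,
\label{key}
\ee
where
\be
G_1=-2a'(a'-2)\lambda_1\ ,\qquad
G_j=(4b-2a')(a'\lambda_1-2\lambda_j)-2b^2(\lambda_1-\lambda_j)\ .
\ee

Since $B$ is trace-free, its eigenvalues lie in $[-2\lambda_1,\lambda_1]$ and
$|B|^2\le6\lambda_1^2$. So the first term in (\ref{key}) is nonnegative. The
square bracket equals $8/z+4/z^3$. The quantity $G_j$ is linear in $\lambda_j$
with slope $2(b-2)(b+4)>0$, and its value at $\lambda_j=-2\lambda_1$ is
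$-12b(b-2)\lambda_1$. The same lower bound holds for $G_1=-6a'(b-2)\lambda_1$,
because $a'<2b$. As $|\nabla z|^2/a=zy/2$, the last term in (\ref{key}) is at
least
\be
-6b(b-2)zy\lambda_1=-\Big(\frac8z+\frac{8}{3z^3}\Big)y\lambda_1\ .
\ee
Altogether,
\be
\Delta p+K|\nabla p|\ge\frac{4y\lambda_1}{3z^3}\ge0\ .
\label{sub}
\ee

To apply this, note first that $\max_{\partial M}P\ge1$. Indeed, by (\ref{lap})
and (\ref{radial}), $y-\delta\coth s$ is subharmonic for $\delta>0$, and it tends
to $-\infty$ at infinity. Letting $\delta\to0$ gives $y\le\max_{\partial M}y$,
while $y\to1$ at infinity.

Suppose now that $\sup_MP>\max_{\partial M}P$. The supremum is then attained on a
compact subset of the interior, and we can follow Hopf's argument. Choose a small
closed geodesic ball that meets this subset at exactly one point $x_0$, on its
surface, and let $d$ be the distance from its center. For large $\beta$, the
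function $\psi=e^{-\beta d^2}-e^{-\beta d(x_0)^2}$ satisfies
$\Delta\psi>K|\nabla\psi|$ near $x_0$. For small $\delta>0$ we have
$P+\delta\psi<P(x_0)$ on a small sphere around $x_0$, so $P+\delta\psi$ has a
local maximum inside that sphere. There a function $p={\rm const}-\delta\psi$
touches $P$ from above and violates (\ref{sub}). We have proved our first result.

{\it In every asymptotically flat static vacuum field,}
\be
W^2+\frac{4N^2}{1+N^2}\,\sigma_+\ \le\ \Lambda:=\max_{\partial M}P
\qquad\hbox{\it on all of }M\ .
\label{maxP}
\ee

The smoothness of $\partial M$ was not used, so any equipotential surface
enclosing the source can serve as the boundary. Hence the maximum of $P$ over
these surfaces does not increase outward. Also, (\ref{defs}) gives
$\Ric=(m/r^3)[\sigma+W^2(g-3n\otimes n)]$, where $n=DN/|DN|$. For $r\ge3m$ we
have $4N^2/(1+N^2)\ge1$, and since $\Ric$ is trace-free,
\be
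-\frac{2\Lambda m}{r^3}\,g\ \le\ \Ric\ \le\ \frac{\Lambda m}{r^3}\,g\ .
\ee
Both sides of this curvature estimate are attained in the Schwarzschild field.

\section{Decay of the nonspherical field}
\label{sec:decay}

Assume from now on that $P\le1+\epsilon$ on $\partial M$, with
$\epsilon\le1/20$. Fix a number $R\ge3m$ such that $r\le R$ on $\partial M$, and
let $s_0$ be the value of $s$ at $r=R$. Then $2s_0\le\ln3$. For $0<s_1<s_0$, the
region $\Omega(s_1)=\{s\le s_1\}$ lies in the interior of $M$ and contains the
asymptotic end. Primes now denote $d/ds$.

Put $\lambda_+=\lambda_1$ and $\lambda_-=-\lambda_3$, and let $u$ touch
$\lambda_\pm$ from above at a point where $\lambda_\pm>0$. We apply
(\ref{touch}) to $\pm B$ with $\alpha_k=u_k/(3\lambda_\pm)$. Since
$d_k\le3\lambda_\pm$, the sum in (\ref{touch}) is at least $2|\nabla u|^2/(3u)$.
By (\ref{lap}) and the inequalities
$\frac32\lambda_-^2\le|B|^2\le6\lambda_+^2$ and $\lambda_-\le2\lambda_+$, the
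other term is at least $-3(y+2z\lambda_+)u$ for both signs. Thus
\be
\Delta u^{1/3}+(y+2z\lambda_+)\,u^{1/3}\ge0\ .
\label{cube}
\ee
Define
\be
h=\frac{s}{\sinh s}\ ,\qquad
\ell_\pm=\frac{\lambda_\pm}{h^3}=\frac{m\,\sigma_\pm}{rs^3}\ .
\label{ell}
\ee
Equation (\ref{radial}) gives $\Delta(hf)+yhf=yh\,(f''+2f'/s)$ for any $f(s)$.
Moreover $zh^3\le1$, because
$(z^{-1/3}\sinh s)'=\frac23z^{2/3}+\frac13z^{-4/3}\ge1$ by the inequality of the
arithmetic and geometric means. Hence $z\lambda_+\le\ell_+$.

This leads to a comparison principle. Suppose that $f(s)>0$ satisfies
\be
y\Big(f''+\frac2sf'\Big)+2\ell_+f<0\quad{\rm in}\ \Omega(s_1)\ ,
\label{comp}
\ee
and that $\ell_\pm^{1/3}/f\to0$ at infinity. Then $\ell_\pm^{1/3}/f$ takes its
maximum over $\Omega(s_1)$ on $s=s_1$. Otherwise it would have a positive
interior maximum, where a multiple of $hf$ would touch $\lambda_\pm^{1/3}$ from
above, contradicting (\ref{cube}).

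We first show that $\ell_\pm$ are bounded at infinity. From (\ref{af}) we know
that $\ell_\pm=O(s^{\eta-2})$ and $y\to1$. For
$f=1-s^{\eta/2}+\delta s^{-3/4}$ with $\delta>0$,
\be
f''+\frac2sf'=-\frac\eta2\Big(1+\frac\eta2\Big)s^{\eta/2-2}
-\frac{3\delta}{16}\,s^{-11/4}\ .
\ee
So (\ref{comp}) holds for a small $s_1$ that does not depend on $\delta$, and
$\ell_\pm^{1/3}/f\to0$. Letting $\delta\to0$ proves the claim. Consequently,
\be
\xi(s_1)=s_1^2\sup_{\Omega(s_1)}\ell_+
\ee
is finite and tends to zero with $s_1$. It is continuous on $(0,s_0)$, because
the sets $\{s'\le s\le s_1\}$ with $s'>0$ are compact and $s$ has no interior
local minimum.

Suppose that $\xi=\xi(s_1)\le1/8$. Along a field line, wherever $y>0$,
Eq.~(\ref{dy}) gives
\be
\frac{dy}{ds}\ge-2\lambda_+\sinh s=-2sh^2\ell_+\ge-\frac{2\xi s}{s_1^2}\ .
\label{dyds}
\ee
If $y$ vanished in $\Omega(s_1)$, there would be a smallest value $s_2$ of $s$ at
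which this happens. Every point with $s<s_2$ is joined to infinity by a field
line, so (\ref{dyds}) gives $y\ge1-\xi$ there. By continuity the same holds on
$s=s_2$, a contradiction. Hence $y$ has no zeros, and
\be
y\ge1-\xi\quad{\rm in}\ \Omega(s_1)\ .
\label{ylow}
\ee

Next take $f=\sin(\kappa s+\delta)/(\kappa s)$, with $\delta>0$ small and
$\kappa^2s_1^2$ slightly larger than $2\xi/(1-\xi)$. This function is positive,
diverges as $s\to0$, and satisfies $f''+2f'/s=-\kappa^2f$. By (\ref{ylow}), it
obeys (\ref{comp}). We let $\delta\to0$ and $\kappa^2s_1^2\to2\xi/(1-\xi)$, and
use $1-x^2/6\le\sin x/x\le1$, to obtain
\be
\sup_{\Omega(s_1)}\ell_\pm\le(1-\theta)^{-3}\max_{s=s_1}\ell_\pm\ ,\qquad
\theta=\frac{\xi}{3(1-\xi)}\le\frac1{21}\ .
\label{supell}
\ee

The maximum principle (\ref{maxP}) now closes the argument. Together with
(\ref{ylow}) it gives $a\lambda_+\le\epsilon+\xi$ on $s=s_1$. There
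$a\lambda_+=4s_1^3\ell_+/\sinh2s_1$. Evaluating at a point where $\ell_+$ is
largest, and using (\ref{supell}), we find
\be
\Big[\frac{4s_1}{\sinh2s_1}\Big(\frac{20}{21}\Big)^3-1\Big]\,\xi\le\epsilon\ .
\label{close}
\ee
For $2s_1\le\ln3$ we have $4s_1/\sinh2s_1\ge\frac32\ln3$, and the bracket exceeds
$0.42$. So $\xi\le1/8$ implies $\xi\le2.4\,\epsilon\le0.12<1/8$. Since $\xi$ is
continuous and starts from zero, it never reaches $1/8$. Therefore
$\xi\le2.4\,\epsilon$, and (\ref{ylow}) and (\ref{supell}) hold, for all
$s_1<s_0$. In particular,
\be
(1-\theta)^{-3}\le\frac{1}{1-3\theta}=1+\frac{\xi}{1-2\xi}\le1+4\epsilon\ .
\ee

It remains to let $s_1\to s_0$ and return to the physical variables. The function
$\nu(r)=rs/m=-(r/2m)\ln(1-2m/r)$ is decreasing, and by (\ref{ell}),
$\sigma_\pm=m^2\nu^3\ell_\pm/r^2$. For $r>R$ we thus obtain
\be
\sigma_\pm\le(1+4\epsilon)\,\frac{R^2}{r^2}\max_{r=R}\sigma_\pm\ ,\qquad
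\sigma_+\le\nu(R)\,\frac{R^2}{r^2}\,\sup_{s_1<s_0}\xi\ .
\ee
Here $\nu(R)\le\frac32\ln3<1.65$, so $\nu(R)\,\xi\le4\epsilon$. If $R\ge100m$,
then $\nu(R)<1.011$ and the bracket in (\ref{close}) exceeds $0.727$, so
$\nu(R)\,\xi\le1.4\,\epsilon$. Finally, by (\ref{dW}),
$dW^2/dr=2\sigma(n,n)/r$ along a field line, and we integrate this from infinity.
We arrive at the main result.

{\it Let $P\le1+\epsilon$ on $\partial M$, with $\epsilon\le1/20$, and let
$R\ge\max(3m,\max_{\partial M}r)$. Then at every point with $r>R$ we have
$DN\neq0$ and}
\be
\sigma_\pm\le A_\pm\frac{R^2}{r^2}\ ,\qquad
-A_+\frac{R^2}{r^2}\le W^2-1\le A_-\frac{R^2}{r^2}\ ,
\label{main}
\ee
{\it for either of the choices}
\be
{\rm (i)}\ \ A_\pm=(1+4\epsilon)\max_{r=R}\sigma_\pm\ ,\qquad
{\rm (ii)}\ \ A_+=k\epsilon\ ,\ \ A_-=2k\epsilon\ .
\label{A}
\ee
{\it One can always take $k=4$, and $k=1.4$ if $R\ge100m$.}

To see that (\ref{main}) is sharp, consider the Erez--Rosen metric. In
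asymptotically Cartesian coordinates its spatial part differs from
Schwarzschild's by $O(|x|^{-3})$, and its lapse by
$-q_{ij}x^ix^j/|x|^5+O(|x|^{-4})$. Here
$q=-\frac12mJ_2R_0^2\,{\rm diag}(-1,-1,2)$, $R_0$ is the radius of the body, and
$J_2>0$ for an oblate body. The change in the spatial metric affects $\sigma$
only at order $r^{-3}$. Substituting the lapse in (\ref{defs}) and integrating
(\ref{dW}), we get
\be
\sigma=-\frac{2}{mr^2}\,IqI+O(r^{-3})\ ,\qquad
W^2-1=\frac{J_2R_0^2}{r^2}\,(1-3\cos^2\vartheta)+O(r^{-3})\ ,
\label{er}
\ee
where $I=1-2n\otimes n$ is the radial reflection and $\vartheta$ is the polar
angle. To leading order, $\sigma_+=2J_2R_0^2/r^2$ and $\sigma_-=J_2R_0^2/r^2$.
Also $W^2-1$ equals $\sigma_-$ on the equator and $-\sigma_+$ on the axis. If we
apply (\ref{main}) to the region $r\ge R$ and let $R\to\infty$, then
$\epsilon\to0$ and all four bounds with choice (i) are saturated. So neither the
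exponent $2$ nor the leading coefficient $1$ in (i) can be improved. In this
sense the equatorial field studied in \cite{que} gives the largest possible
excess attraction.

\section{Motion of test particles}
\label{sec:motion}

Without spatial symmetry there is no conserved angular momentum, but the energy
${\cal E}=N^2\dot t$ is conserved. A dot denotes the derivative with respect to
proper time, and norms refer again to $g$. The spatial velocity $v=\dot x$ of a
timelike geodesic satisfies
\be
|v|^2=\frac{{\cal E}^2}{N^2}-1\ ,\qquad D_vv=-(1+|v|^2)\frac{DN}{N}\ .
\ee
From (\ref{vac}) and (\ref{defs}) we have $Dr=NWn$ and
\be
D^2r=\frac{N^2}{r}\,\sigma+W^2\Big[\frac{N^2}{r}\,(g-n\otimes n)
+\frac{m}{r^2}\,n\otimes n\Big]\ .
\ee
We substitute these expressions in $\ddot r=D^2r(v,v)+g(Dr,D_vv)$ and eliminate
the normal velocity by means of $\dot r=NWg(n,v)$. The result is the exact
equation
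\be
\ddot r=-\frac{m}{r^2}+\frac{r-3m}{r^2}
\Big(\frac{{\cal E}^2-\dot r^2}{N^2}-1\Big)+\delta a\ ,
\label{geo}
\ee
where $N^2=1-2m/r$ and
\be
\delta a=(W^2-1)\,\frac{(r-3m)|v|^2-m}{r^2}+\frac{N^2}{r}\,\sigma(v,v)\ .
\ee
For $\delta a=0$, Eq.~(\ref{geo}) is the radial geodesic equation of the
Schwarzschild spacetime, with the angular momentum eliminated. Thus $\delta a$ is
the anomalous radial acceleration that remains when the trajectory is modeled
with a spherical source. With $A=\max(A_+,A_-)$, Eq.~(\ref{main}) gives
\be
|\delta a|\le A\,\frac{R^2}{r^2}\Big(\frac{m}{r^2}+\frac{2|v|^2}{r}\Big)
\qquad{\rm for}\ r>R\ .
\label{dabound}
\ee
This holds along every timelike geodesic, bound or hyperbolic, whatever its speed
and inclination.

\section{The effective acceleration}
\label{sec:acc}

For the Sun, $m$ corresponds to $GM=1.327\times10^{26}\,{\rm cm^3/s^2}$. We take
$R=7\times10^{10}$ cm, just above the photosphere, so that $R>100m$ and we may
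use $A=2.8\,\epsilon$. Both Pioneer spacecraft have asymptotic speeds below
$11.5$ km/s \cite{an}, so $|v|<15$ km/s for $r\ge20$ AU. Then (\ref{dabound})
gives
\be
|\delta a|\le2.6\times10^{-9}\,\epsilon\,
\Big(\frac{20\,{\rm AU}}{r}\Big)^3\ {\rm cm/s^2}\ ,\qquad r\ge20\ {\rm AU}\ .
\label{num}
\ee
Even for $\epsilon=1/20$, this is at most $1.3\times10^{-10}\,{\rm cm/s^2}$, or
0.15\% of $a_P$. At 60 AU it is below $5\times10^{-12}\,{\rm cm/s^2}$. These
figures include all the multipoles and their nonlinear couplings, and they lie
far below the uncertainty of the thermal model \cite{tur}.

The radius $r$ is defined by the redshift, but it is also an accurate measure of
distance. The proper length along a field line is $dr/(NW)$. By (\ref{main}), its
accumulated difference from the Schwarzschild length $dr/N$, from 20 AU outward,
is less than 12 km. An acceleration $a_P$ acting for ten years would displace a
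spacecraft by about $4\times10^4$ km.

The hypothesis $\epsilon\le1/20$ is very weak for the Sun. According to
(\ref{er}), a pure quadrupole with $J_2=2.28\times10^{-7}$, the magnitude adopted
in \cite{que}, has $\epsilon\approx5J_2\approx1.1\times10^{-6}$. For this value
(\ref{num}) gives about $3\times10^{-15}\,{\rm cm/s^2}$. We note that the Solar
radius is entered in \cite{que} as $6.96\times10^{12}$ cm instead of
$6.96\times10^{10}$ cm. With the correct radius, the equatorial quadrupole
acceleration $3GMJ_2R_0^2/(2r^4)$ at 1 AU is $4.4\times10^{-12}\,{\rm cm/s^2}$,
and it equals $a_P$ near $0.08$ AU rather than near 1 AU.

We can also reverse the argument and assume nothing about the Solar surface.
Suppose that $P\le1.05$ on just one equipotential surface $r=R$ between the Sun
and $0.6$ AU. At 60 AU, Eq.~(\ref{dabound}) then gives
\be
|\delta a|\le0.14\times10^{-4}\times5.2\times10^{-3}\ {\rm cm/s^2}
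<7.3\times10^{-8}\ {\rm cm/s^2}\ ,
\ee
which is below the observed range of $a_P$. A static vacuum field that produced
the anomaly would therefore need $P>1.05$ somewhere on every one of these
surfaces, out to beyond the orbit of Mercury.

\section{CONCLUSIONS}
\label{sec:conclusions}

We have extended the quadrupole analysis of \cite{que} to all asymptotically flat
static vacuum fields with $N<1$. The maximum principle (\ref{maxP}) controls the
acceleration and the tidal field by their boundary values, with no smallness
assumption. When the boundary value of $P$ is within 5\% of the Schwarzschild
one, the deviations obey the sharp decay law (\ref{main}). No combination of
multipoles can then produce a far field larger than that of a quadrupole with the
same tidal deviation at $r=R$, apart from the factor $1+4\epsilon$. For the Sun,
this limits the contribution of all the static multipoles to less than 0.2\% of
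Pioneer's acceleration.

The proof relies on the field being static and does not cover the gravitomagnetic
field of a rotating source. We also do not claim that the threshold
$\epsilon=1/20$ is optimal. The extension to stationary fields, and the best
value of the threshold, remain open.

\end{document}
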